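\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}

\title{Tarski Lower Bounds from Lexicographic Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Tarski's theorem, a monotone function from the grid $\{0,\ldots,n-1\}^k$ to itself has a fixed point. Br\^anzei, Phillips, and Recker proved that a randomized algorithm needs $\Omega\left(\frac{k\log^2 n}{\log k}\right)$ evaluations of the function to find one.

We give a short, self-contained proof of their theorem for all $n,k\geq 2$. The hard functions are defined explicitly from the lexicographic order, and the analysis consists of two counting arguments on decision trees. The proof does not lose the factor $\log k$. It therefore also gives an elementary proof of the randomized $\Omega(k\log^2 n)$ bound, which Li, Ma, Yang, and Zhao recently obtained through the quantum adversary method.
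\end{abstract}

\section{Introduction}

A function $f$ from a complete lattice to itself is monotone if $f(x)\leq f(y)$ whenever $x\leq y$. Tarski \cite{Tar55} proved that such a function always has a fixed point. His theorem supplies equilibria in supermodular games, and computing these equilibria is closely tied to computing Tarski fixed points on grids \cite{EPRY20}.

The grid version of the problem is denoted $TARSKI(n,k)$. The lattice is $\{0,\ldots,n-1\}^k$ with the coordinatewise order, and an algorithm pays one query for each value of $f$ that it reads. Iterating $f$ from the bottom vertex finds a fixed point in $O(nk)$ queries. For constant $k$, recursive binary search finds one in $O(\log^k n)$ queries \cite{DQY20}.

Etessami, Papadimitriou, Rubinstein, and Yannakakis \cite{EPRY20} proved a randomized lower bound of $\Omega(\log^2 n)$ in two dimensions. Br\^anzei, Phillips, and Recker \cite{BPR25} extended it to $\Omega\left(\frac{k\log^2 n}{\log k}\right)$ for all $n,k\geq2$. Their proof hides a random path in a tube around the diagonal. It bounds the probability that the path meets a given vertex by a geometric argument, and follows the algorithm's progress with a potential function. Li, Ma, Yang, and Zhao \cite{LMYZ26b} later proved $\Omega(k\log^2 n)$ for $k\geq4$, even for quantum algorithms. They use bootstrapping theorems for spectral adversary bounds, which build on a composition theorem of Phillips \cite{Phi26}.

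In this paper we prove the randomized bound directly. The only outside fact we use is Jensen's inequality.

\subsection{Our Contribution}

We give a new proof of the following theorem. Logarithms are in base $2$.

\begin{theorem}\label{thm:main}
For all integers $n,k\geq2$, the randomized query complexity of $TARSKI(n,k)$ is at least $\frac{1}{2160}\cdot k\log^2 n$. In particular, it is at least $\frac{1}{2160}\cdot\frac{k\log^2 n}{\log k}$.
\end{theorem}

The second statement is the main theorem of \cite{BPR25}. The first is known, up to the constant, from \cite{LMYZ26b} for $k\geq4$ and from \cite{EPRY20} for $k\in\{2,3\}$. Our contribution is the simpler proof.

\medskip
\noindent\textbf{Proof Overview.}
We hide about $\sqrt n$ random \emph{keys} $a^1,\ldots,a^m$ and a random \emph{target} $j\in[m]$. Each key is a string of $\lfloor k/2\rfloor$ digits. A query is a pair $(x,y)$ of such strings. The function moves $x$ towards the key obtained by rounding $y$ up in lexicographic order, and moves $y$ towards the key obtained by rounding $x$ down. Ties are broken using $j$, which makes $(a^j,a^j)$ the only fixed point.

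A query compares each of its halves with one key, up to the first wrong digit. It gives information about $j$ only if a half equals a key. Two observations finish the proof:
\begin{itemize}
\item With the target fixed, the algorithm is guessing random digits, so it spends $\Omega(k\log n)$ queries per key that it finds.
\item With the keys fixed, the algorithm is searching for $j$ by comparisons, so it must find $\Omega(\log n)$ keys.
\end{itemize}

\paragraph{Roadmap to the paper.}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} fixes the model. Section~\ref{sec:functions} defines the functions, whose two basic properties are checked in Appendix~\ref{app:functions}. Section~\ref{sec:distribution} gives the input distribution, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:upper}, which the lower bound does not use, shows that the analysis is tight for these functions.

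\subsection{Related Work}\label{sec:related}

The $O(\log^k n)$ algorithm of \cite{DQY20} was improved in \cite{FPS22,CL22,CLY26}. Recently \cite{CGLRY26} obtained $O(5^k(\log n)^{\lceil\log k\rceil})$ queries for $k\geq3$.

The plan of making each step of an ordered search require a search of its own comes from \cite{EPRY20} and is also followed in \cite{BPR25}. Our rounding maps $\mu$ and $M$ are lexicographic analogues of the maps with those names in \cite{BPR25}. Functions that hide one vertex by comparing it with prefixes of the query appear in \cite{BPR24}. Quantum lower bounds of $\Omega(\log^2 n)$ and $\Omega(k\log n)$ were proved in \cite{Phi26} and \cite{LMYZ26a}, respectively.

The recent papers \cite{LW26,CGLRY26,LMYZ26b,Zol26} prove lower bounds with higher powers of $\log n$ in larger dimensions, which we do not attempt. Two of them are closest to our construction. Liu and Wang \cite{LW26} conceal each comparison of an ordered search at the fixed point of a local map. They place the local maps in ordered boxes and let two groups of coordinates take turns. Li, Ma, Yang, and Zhao \cite{LMYZ26b} also embed an ordered search by doubling the dimension. They gain a factor linear in the dimension by chaining instances, filling all blocks after the first unsolved one with the top or bottom value.

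Our functions share this architecture, and each map $g_t$ below is such a chain with one coordinate per block. Both papers rely on the local fixed points lying on an antichain, so that a hidden sign can be attached to them monotonically. Here a tie in the lexicographic order carries the sign, and no antichain or separate sign function is needed. Two short counts take the place of the composition theorems and adversary arguments. The weighting of leaves in Lemma~\ref{lem:cost} is the standard argument behind the lower bound in Shannon's source coding theorem.

\section{Model}\label{sec:model}

\begin{definition}[$TARSKI(n,k)$]
The input is a monotone function $f:\{0,\ldots,n-1\}^k\to\{0,\ldots,n-1\}^k$. A query at a vertex $v$ returns $f(v)$. The algorithm must output a vertex $v$ with $f(v)=v$.
\end{definition}

\paragraph{Query complexity.}
We consider randomized algorithms that succeed with probability at least $9/10$ on every input. The cost of such an algorithm is its expected number of queries on the worst input, and the randomized query complexity is the least possible cost. We may assume that no vertex is queried twice, so fixing the coins of an algorithm leaves a finite decision tree.

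\paragraph{Notation.}
\begin{itemize}
\item We write $[m]=\{1,\ldots,m\}$, and $\sgn(z)\in\{-1,0,1\}$ for the sign of $z$.
\item For a vector $x$, let $x_{<i}=(x_1,\ldots,x_{i-1})$. This is empty when $i=1$.
\item The coordinatewise order is $\leq$ and the lexicographic order is $\preceq$. Thus $x\prec y$ means that $x$ is smaller at the first position where $x$ and $y$ differ. Note that $x\leq y$ implies $x\preceq y$.
\end{itemize}

\section{Lexicographic Key Functions}\label{sec:functions}

Fix $n,k\geq2$ and set
\[
d=\lfloor k/2\rfloor\geq k/3,\qquad L=\lceil\sqrt n\,\rceil\geq2,\qquad m=\lfloor n/L\rfloor\geq1,\qquad V=\{0,\ldots,n-1\}^d .
\]
For $t\in[m]$, let $I_t=\{(t-1)L,\ldots,tL-1\}$. These are disjoint, increasing intervals in $\{0,\ldots,n-1\}$. For an integer $z$, let $\pi_t(z)$ be the element of $I_t$ nearest to $z$.

\begin{definition}[Lexicographic key function]\label{def:f}
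Consider a \emph{key} $a^t\in I_t^d$ for each $t\in[m]$, and a \emph{target} $j\in[m]$. Define $g_t:V\to I_t^d$ by
\[
g_t(x)_i=\begin{cases}
\min I_t & \text{if } x_{<i}\prec a^t_{<i},\\
\pi_t\bigl(x_i+\sgn(a^t_i-x_i)\bigr) & \text{if } x_{<i}=a^t_{<i},\\
\max I_t & \text{if } x_{<i}\succ a^t_{<i}.
\end{cases}
\]
Define $\mu,M:V\to[m]$ by comparing strings of length $d+1$:
\begin{align*}
\mu(x)&=\max\bigl\{t\in[m] \mid t=1 \text{ or } (a^t,t)\preceq(x,j)\bigr\},\\
M(x)&=\min\bigl\{t\in[m] \mid t=m \text{ or } (a^t,t)\succeq(x,j)\bigr\}.
\end{align*}
The \emph{lexicographic key function} $f:V\times V\to V\times V$ is
\[
f(x,y)=\bigl(g_{M(y)}(x),\ g_{\mu(x)}(y)\bigr).
\]
\end{definition}

If $k$ is odd, we add a last coordinate that $f$ ignores and always maps to $0$. This coordinate plays no further role, and we omit it.

The map $g_t$ corrects the first digit in which $x$ differs from $a^t$ by one step, and hides the later digits of the key. The maps $\mu$ and $M$ round $x$ down and up to the index of a key. The target matters only when $x$ is itself a key. Since $a^1\prec\cdots\prec a^m$, the definition gives
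\begin{equation}\label{eq:ties}
\mu(a^t)=\begin{cases}t&\text{if }t\leq j,\\ t-1&\text{if }t>j,\end{cases}
\qquad\qquad
M(a^t)=\begin{cases}t&\text{if }t\geq j,\\ t+1&\text{if }t<j.\end{cases}
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:functions}.

\begin{lemma}\label{lem:fixed}
The only fixed point of $f$ is $(a^j,a^j)$.
\end{lemma}

\begin{lemma}\label{lem:monotone}
The function $f$ is monotone.
\end{lemma}

\section{Hard Distribution}\label{sec:distribution}

\begin{definition}[Distribution $\mathcal U$]
Draw each digit $a^t_i$ uniformly from $I_t$ and the target $j$ uniformly from $[m]$, all independently. Let $\mathcal U$ be the distribution of the resulting function $f$.
\end{definition}

We describe what a query reveals in terms of comparisons, each with outcome $<$, $=$, or $>$.

\begin{definition}[Scan]
To \emph{scan} $x\in V$, let $t$ be the index with $x_1\in I_t$, or $t=m$ if there is none. Compare $x_i$ with $a^t_i$ for $i=1,\ldots,d$, stopping at the first mismatch. If there is no mismatch, the scan \emph{opens key $t$} and then compares $j$ with $t$.
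\end{definition}

\begin{lemma}\label{lem:scan}
The outcomes of scanning $x$ and $y$ determine $f(x,y)$.
\end{lemma}

\begin{proof}
For every $s\in[m]$, the scan of $x$ determines the first position at which $(x,j)$ and $(a^s,s)$ differ, if any, and which string is larger there. For $s=t$, this is what the scan computes. For $s\neq t$ we have $x_1\notin I_s$, so the strings differ at the first position, in a known direction. By Definition~\ref{def:f}, this information determines $\mu(x)$, $M(x)$, and $g_s(x)$ for all $s$. The same holds for $y$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $\mathcal A$ be a randomized algorithm for $TARSKI(n,k)$ with success probability at least $9/10$. Run it on $f\sim\mathcal U$ and let $Q$ be its number of queries. Probabilities and expectations are over both $f$ and the coins of $\mathcal A$, unless we fix some of them.

Let $\mathcal B$ be the algorithm that simulates $\mathcal A$, answers each query with two scans as in Lemma~\ref{lem:scan}, and finally scans the first half of the output of $\mathcal A$. It makes $S=2Q+1$ scans. By Lemma~\ref{lem:fixed}, it opens key $j$ whenever $\mathcal A$ succeeds. Let $H$ be the number of distinct keys that $\mathcal B$ opens.

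We first show that opening keys is expensive.

\begin{lemma}\label{lem:cost}
$\displaystyle \E[S]\geq\frac{d\log n}{16}\cdot\E[H]$.
\end{lemma}

\begin{proof}
It suffices to prove this with the coins and the target fixed. Then $\mathcal B$ is a decision tree whose nodes compare a digit of a key with a number. Once a comparison returns $=$, the digit is known, so we omit all later comparisons involving that digit.

Consider a leaf $\ell$ that is reached with probability $p_\ell>0$. Suppose its path has $e_\ell$ outcomes $=$ and $u_\ell$ other outcomes. Then:
\begin{itemize}
\item $p_\ell\leq L^{-e_\ell}$, because the path prescribes the values of $e_\ell$ distinct digits;
\item $e_\ell\geq dH$, because all $d$ digits of every opened key have been matched;
\item $u_\ell\leq S$, because a scan stops at its first mismatch.
\end{itemize}
Let $w_\ell=(2/3)^{e_\ell}(1/6)^{u_\ell}$. This is the probability of reaching $\ell$ in a random walk from the root that chooses $=$ with probability $2/3$ and each other outcome with probability $1/6$. Hence $\sum_\ell w_\ell\leq1$. The three bounds above give $w_\ell/p_\ell\geq(2L/3)^{dH}\,6^{-S}$, as $2L/3>1$. Applying Jensen's inequality to the random leaf reached by $\mathcal B$, we get
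\[
0\;\geq\;\log\sum_\ell w_\ell\;=\;\log\E\left[\frac{w_\ell}{p_\ell}\right]\;\geq\;\E\left[\log\frac{w_\ell}{p_\ell}\right]\;\geq\;d\log(2L/3)\cdot\E[H]-\log 6\cdot\E[S].
\]
Since $L\geq2$, we have $2L/3\geq L^{1/3}\geq n^{1/6}$. The lemma follows from $6\log6<16$.
\end{proof}

Next we show that many keys have to be opened.

\begin{lemma}\label{lem:many}
$\displaystyle \E[H]\geq\frac{\log n}{10}$.
\end{lemma}

\begin{proof}
Let $r=\lfloor\log(m+2)\rfloor\geq1$. Fix the coins and the keys. The execution now depends on $j$ only through the comparisons of $j$ with the indices of opened keys. So the $i$-th distinct key opened is determined by the outcomes at the previous $i-1$ distinct keys. If it is key $j$, each of these outcomes is $<$ or $>$, so this happens for at most $2^{i-1}$ values of $j$.

Summing over $i<r$, key $j$ is among the first $r-1$ distinct keys opened for at most $2^{r-1}-1\leq m/2$ values of $j$. This event thus has probability at most $1/2$, also after averaging over the coins and keys. Key $j$ is opened with probability at least $9/10$, so $\Pr[H\geq r]\geq2/5$.

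Finally, $m+2\geq\frac{n}{\sqrt n+1}+1\geq\sqrt n$, and hence $r\geq\frac12\log(m+2)\geq\frac14\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cost} and~\ref{lem:many}, together with $d\geq k/3$, give
\[
2\,\E[Q]+1=\E[S]\geq\frac{k\log^2 n}{480}.
\]
It remains to absorb the additive $1$. An output chosen without any query has first coordinate $a^j_1$ with probability at most $1/L\leq1/2$. Therefore $\E[Q]\geq\Pr[Q\geq1]\geq9/10-1/2=2/5$, and so $2\,\E[Q]+1\leq\frac92\,\E[Q]$. We conclude that $\E[Q]\geq\frac{1}{2160}k\log^2 n$. Some function in the support of $\mathcal U$ makes $\mathcal A$ use at least this many queries in expectation. The second statement follows because $\log k\geq1$.
\end{proof}

\section{An $O(k\log^2 n)$ upper bound for lexicographic key functions}\label{sec:upper}

\begin{theorem}
A deterministic algorithm can find the fixed point of any lexicographic key function in $O(k\log^2 n)$ queries.
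\end{theorem}

\begin{proof}
The two halves of $f(x,y)$ lie in $I_{M(y)}^d$ and $I_{\mu(x)}^d$, so a query reveals $M(y)$ and $\mu(x)$. Given $t\in[m]$, let $b=(\min I_t,\ldots,\min I_t)$ and query $(b,b)$. If $M(b)\neq t$, then $a^t=b$. Otherwise, queries of the form $(x,b)$ evaluate $g_t$. When $x_{<i}=a^t_{<i}$ and $x_i\in I_t$, we have $g_t(x)_i-x_i=\sgn(a^t_i-x_i)$. Binary search on one digit after another therefore finds $a^t$ in $O(d\log L)$ queries.

By \eqref{eq:ties}, a query at $(a^t,a^t)$ then compares $j$ with $t$. Binary search over $t$ finds $j$ and $a^j$ in $O(\log n)$ such rounds.
\end{proof}

\appendix

\section{Lexicographic Key Functions}\label{app:functions}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
The key $a^t$ is a fixed point of $g_t$, and it is the only one. Indeed, any fixed point $x$ lies in $I_t^d$. If $x$ first differed from $a^t$ at position $i$, then $g_t$ would move $x_i$ one step towards $a^t_i$.

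Hence the fixed points of $f$ are exactly the pairs $(a^t,a^s)$ with $t=M(a^s)$ and $s=\mu(a^t)$. We solve these equations using \eqref{eq:ties}. If $t>j$, then $s=t-1\geq j$, so $t=M(a^s)=s$, a contradiction. Thus $t\leq j$ and $s=t$. Now $M(a^t)=t$ forces $t\geq j$. So $s=t=j$, and this pair does satisfy both equations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Suppose $x\leq x'$. Then $x_{<i}\preceq x'_{<i}$, so in the definition of $g_t$ the case that applies to $x'$ is the same as the case for $x$ or a later one. The three cases give values in nondecreasing order, and the middle value is a nondecreasing function of $x_i$. Therefore $g_t(x)\leq g_t(x')$. For $s<t$ we also have $g_s(x)\leq g_t(x')$, because $I_s$ lies below $I_t$. So $g_t(x)$ is monotone in the pair $(t,x)$.

Moreover, $(x,j)\preceq(x',j)$, which gives $\mu(x)\leq\mu(x')$ and $M(x)\leq M(x')$. Each half of $f$ is thus a composition of monotone maps.
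\end{proof}

\end{document}
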